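# Nodal order and spectral function in a causal $d$-wave holographic superconductor with full backreaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a $d$-wave holographic superconductor whose bulk equations are ghost-free and causal on every background. Its spin two order parameter is a bilinear in two charged vector fields. We prove that a smooth, fully backreacted black brane with $d_{x^2-y^2}$ order exists at every temperature $0<T<T_c$, and that its grand potential is strictly below those of the normal and $d+id$ solutions. For probe fermions we derive an exact identity: at any nonzero coupling and any imaginary frequency, the real part of the pair amplitude is $\cos2\theta$ times a strictly positive function. The same identity bounds the low-frequency spectral weight by a constant over $|\cos2\theta|$, uniformly as $T\to0$. All results are analytic.

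## 1. Introduction

Photoemission on the cuprates shows a gap that closes along the diagonals of momentum space [1]. Holographic superconductors with scalar [2] and vector [3,4] order parameters are described by ordinary bulk field theories. The $d$-wave case is harder, because its natural bulk field is a charged spin two field.

The first model [5] did not impose the constraints that such a field requires. The action of Benini, Herzog, Rahman and Yarom [6] has the right number of degrees of freedom and produces Fermi arcs [7]. However, it is restricted to Einstein backgrounds, and it propagates acausally in generic electromagnetic fields. Kim and Taylor [8] proposed Kaluza–Klein gravitons instead, leaving the nonlinear solution and its thermodynamics open. The review [9] records that no theory of a charged spin two field is known to be consistent on a general background.

Ghorai, Yuk and Sin [10] included backreaction by replacing the Einstein condition with tracelessness. They solved the resulting equations numerically and identified the gap function with the radial component $B_{\rho\rho}$ of the tensor. Three questions remain after their work. The coupled system has not been shown to be causal. Its background equations do not distinguish nodal order from the chiral $d+id$ order of [11]. The identification of the gap rests on plots at selected parameters.

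In this paper we settle all three questions in a model where the tensor is composite.

1. The field equations are ghost-free and causal for arbitrary backgrounds and amplitudes.
2. For every $0<T<T_c$, the grand potential attains its minimum over the homogeneous states with isotropic metric. Every minimizer is a smooth black brane with nodal $d$-wave order.
3. At every nonzero fermion coupling, the pair amplitude has the sign of $B_{\rho\rho}$ and vanishes exactly on the diagonals. Away from the diagonals, the low-frequency spectral weight stays bounded as $T\to0$.

Several ingredients come from earlier work. Gubser, Rocha and Yarom [12] obtained Dirac cones resembling $d$-wave nodes from $SO(4)$ gauge fields with fermions in the vector representation. Our fermion coupling is of that type. The appendix of [10] also combines two $p$-wave condensates. Complex vector condensates were studied in [4], and a Chern–Simons term was used to favour chiral vector order in [13]. Eliminating the metric to obtain a mass functional is a classical device [14]. For scalar hair on spherical AdS black holes, existence near the bifurcation point was proved in [15].

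Section 2 gives the action and proves its consistency. Section 3 treats the backreacted solutions. Section 4 defines the fermion Green function, Section 5 derives the gap, and Section 6 discusses the scope of the results. Two appendices contain the compactness arguments.

## 2. Basic set up for a composite spin two field

We set $2\kappa^2=L=1$. The matter fields are a gauge field $A$ and two complex one-forms $V_s$, $s=\pm$, of charge $q$. Define

$$
F=dA,\quad W_s=DV_s=dV_s-iqA\wedge V_s,\quad Y_s=-i\bar V_s\wedge V_s,\quad \mathcal F=F+\gamma(Y_++Y_-).
$$

The Lagrangian four-form is

$$
\mathcal L=(R+6)*1-\tfrac12\mathcal F\wedge*\mathcal F-\sum_s\left(\bar W_s\wedge *W_s+m^2\bar V_s\wedge *V_s\right)+\zeta F\wedge(Y_+-Y_-), \tag{2.1}
$$

with $q,m,\gamma,\zeta>0$. Parity and time reversal are symmetries when combined with $V_+\leftrightarrow V_-$.

The two sign flips $V_s\to-V_s$ generate a group $G=\mathbb Z_2\times\mathbb Z_2$. We gauge $G$, on the boundary as well as in the bulk. This leaves the classical equations unchanged, but only $G$-invariant combinations give local boundary operators. Thus $V_s$ is not an order parameter, whereas

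$$
B_{\mu\nu}=V_{+\mu}V_{+\nu}+V_{-\mu}V_{-\nu} \tag{2.2}
$$

is one. Its traceless part is dual to a double-trace spin two operator of charge $2q$ and dimension $2\Delta$, where $(\Delta-1)(\Delta-2)=m^2$ and $\Delta>2$.

The matter equations are

$$
D*W_s+m^2*V_s=iV_s\wedge(\gamma*\mathcal F-s\zeta F), \tag{2.3}
$$

$$
d*\mathcal F=\zeta\,d(Y_+-Y_-)+\sum_s\left(iqV_s\wedge*\bar W_s+\text{c.c.}\right). \tag{2.4}
$$

We also have the identities

$$
DW_s=-iqF\wedge V_s,\qquad d\mathcal F=\gamma\,d(Y_++Y_-),\qquad dY_s=-i(\bar W_s\wedge V_s-\bar V_s\wedge W_s).
$$

Applying $D$ to (2.3) gives the constraint

$$
m^2D*V_s=iqF\wedge*W_s+iW_s\wedge(\gamma*\mathcal F-s\zeta F)-i\gamma V_s\wedge d*\mathcal F. \tag{2.5}
$$

By (2.4), its right side contains no derivative of $V_s$, $W_s$ or $\mathcal F$.

Impose $d*A=0$. For each $X\in\{A,\mathcal F,V_s,W_s\}$, both $dX$ and $d*X$ are now algebraic in these fields. So is the stress tensor. In harmonic coordinates, the principal part of the Einstein–matter system is therefore that of decoupled Maxwell and wave equations. The system is symmetric hyperbolic, and its characteristic cone is the light cone. The acausality of Velo and Zwanziger [16] cannot occur, whatever the curvature or the field amplitudes.

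To count degrees of freedom, note that $V_{s,t}$ has no time derivative and enters $W_s$, $\mathcal F$ and the $\zeta$ term linearly. In the Hamiltonian it appears only linearly and through $m^2|V_{s,t}|^2$. It can be eliminated algebraically on any background, leaving three complex degrees of freedom per vector. The $\zeta$ term does not involve the metric, so the stress tensor is a sum of Maxwell and Proca tensors and obeys the dominant energy condition. There is no ghost, and no Einstein condition is needed.

## 3. Holographic $d$-wave superconductor

We orient spacetime by $dr\wedge dt\wedge dx\wedge dy$ and take

$$
ds^2=-\sigma^2f\,dt^2+\frac{dr^2}{f}+r^2(dx^2+dy^2),\qquad f=r^2-\frac{M(r)}{r},
$$

$$
A=A_t(r)\,dt,\qquad V_\pm=\frac{v_\pm(r)}{\sqrt2}(dx\pm i\,dy). \tag{3.1}
$$

The order parameter is

$$
B=\tfrac12\left[v_+^2(dx+i\,dy)^2+v_-^2(dx-i\,dy)^2\right]. \tag{3.2}
$$

This covers all the complex mixtures of $d_{x^2-y^2}$ and $d_{xy}$ considered in [10]. The state is nodal when $|v_+|=|v_-|$, and it is $d\pm id$ when one amplitude vanishes.

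The quantity $\sigma f\,\mathrm{Im}(\bar v_sv_s')$ is constant and vanishes at a regular horizon, so each $v_s$ has constant phase. A gauge transformation and a rotation then make $v=(v_+,v_-)$ real. The reduced Lagrangian is

$$
2\sigma M'+\frac{r^2A_t'^2}{2\sigma}+\zeta A_t'|v|^2+\frac{q^2A_t^2|v|^2}{\sigma f}-\sigma\left[f|v'|^2+m^2|v|^2+\frac{\gamma^2(v_+^2-v_-^2)^2}{2r^2}\right].
$$

Introduce $Q=r^2A_t'/\sigma+\zeta|v|^2$ and $p=qA_tv/(\sigma f)$, together with

$$
K=|v'|^2+|p|^2,\qquad U=m^2|v|^2+\frac{(Q-\zeta|v|^2)^2+\gamma^2(v_+^2-v_-^2)^2}{2r^2}. \tag{3.3}
$$

The field equations become

$$
2M'=fK+U,\qquad \frac{\sigma'}{\sigma}=\frac K{2r},\qquad Q'=2q\,p\cdot v, \tag{3.4}
$$

$$
(\sigma fv_s')'=\left[\sigma m^2-\zeta A_t'+\frac{s\sigma\gamma^2(v_+^2-v_-^2)}{r^2}\right]v_s-qA_tp_s. \tag{3.5}
$$

These imply the full equations. The ansatz is invariant under spatial rotations combined with opposite phase rotations of $V_\pm$, which are a symmetry of (2.1). The $r$-Maxwell and $tr$-Einstein equations are proportional to $\sum_s\mathrm{Im}(\bar v_sv_s')$, and the $xx$-Einstein equation follows from the Bianchi identity.

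The boundary conditions are $f(r_h)=A_t(r_h)=0$, $\sigma(\infty)=1$, $A_t(\infty)=\mu>0$, and no source for $v$.

### 3.1 The grand potential

We call a *configuration* a set $(r_h,Q_\infty,v,p)$ with $r_h>0$ and with $v$, $rv'$, $rp$ in $L^2(r_h,\infty)$. Here $v$ and $p$ are independent. We define $Q,\sigma,M$ by (3.4), with

$$
Q(\infty)=Q_\infty,\qquad \sigma(\infty)=1,\qquad M(r_h)=r_h^3.
$$

Positivity of $f$ is not assumed. For $T>0$ put

$$
E=2M(\infty),\qquad \Omega=E-4\pi Tr_h^2-\mu Q_\infty. \tag{3.6}
$$

Every regular source-free solution is a configuration. Its energy, entropy and charge densities are $E$, $4\pi r_h^2$ and $Q_\infty$, so $\Omega$ is its grand potential density.

Equation (3.4) gives

$$
(2\sigma M)'=\sigma(r^2K+U),\qquad (2\sigma rf)'=\sigma(6r^2-U). \tag{3.7}
$$

For two configurations with the same $r_h$, integrating $(2\sigma(\tilde M-M))'$ gives the exact comparison formula

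$$
\tilde E-E=\int_{r_h}^\infty\sigma\left[\tilde f(\tilde K-K)+\tilde U-U\right]dr. \tag{3.8}
$$

Appendix A uses these identities to show that $\Omega$ attains its minimum. It also shows that every minimizer is a smooth solution, with $f>0$ for $r>r_h$, Hawking temperature $T$ and chemical potential $\mu$.

We can now determine the symmetry of a minimizer. Put $u=|v|$ and

$$
\hat v=\frac u{\sqrt2}(1,1),\qquad \hat p=\frac{p\cdot v}{\sqrt2\,u}(1,1),
$$

with $\hat p=0$ where $u=0$. This replacement preserves $Q$ and gives $\hat K\le K$. By (3.8),

$$
E-\hat E=\int_{r_h}^\infty\hat\sigma\left[f(K-\hat K)+\frac{\gamma^2(v_+^2-v_-^2)^2}{2r^2}\right]dr. \tag{3.9}
$$

Both terms are nonnegative, so minimality forces $v_+^2=v_-^2$.

The hatted configuration is then also a minimizer. Hence $u$ is a smooth nonnegative solution of a linear second order equation. Either $u\equiv0$, which is the Reissner–Nordström (RN) brane, or $u>0$ for all $r>r_h$. In the second case $v_\pm=u/\sqrt2$ up to the action of $G$.

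### 3.2 The critical temperature and momentum dependent order parameter

For $v=p=0$, minimizing over $Q_\infty$ gives $\Omega=2r_h^3-\mu^2r_h/2-4\pi Tr_h^2$. Its unique minimum in $r_h$ is the RN brane, with a value $\Omega_{RN}(T)<0$. Rescale to $r_h=1$ and write $\hat\mu=\mu/r_h\in(0,2\sqrt3\,]$. Then

$$
f=\frac{r^3-1}{r}-\frac{\hat\mu^2(r-1)}{4r^2},\qquad A_t=\hat\mu\Big(1-\frac1r\Big),\qquad \frac T\mu=\frac{12-\hat\mu^2}{16\pi\hat\mu}.
$$

Perturb by $v=\epsilon\varphi\,(1,1)/\sqrt2$ and $p=qA_tv/f$, with $\varphi\in C_c^\infty(1,\infty)$. Equation (3.8) and an integration by parts give $\Omega-\Omega_{RN}=\epsilon^2\mathcal Q[\varphi]+O(\epsilon^4)$, where

$$
\mathcal Q[\varphi]=\int_1^\infty\left[f\varphi'^2+\Big(m^2-\zeta A_t'-\frac{q^2A_t^2}{f}\Big)\varphi^2\right]dr. \tag{3.10}
$$

This form decreases with $\hat\mu$ and is positive for small $\hat\mu$.

At extremality, $f\simeq6(r-1)^2$ near the horizon, and the potential tends to $m^2-2\sqrt3\,\zeta-2q^2$. The constant in Hardy's inequality $\int(r-1)^2\varphi'^2\ge\frac14\int\varphi^2$ is sharp on arbitrarily short intervals next to $r=1$. So $\mathcal Q$ takes negative values if

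$$
2q^2+2\sqrt3\,\zeta>m^2+\tfrac32. \tag{3.11}
$$

We assume (3.11) from now on. By continuity and monotonicity in $\hat\mu$, there is a unique $T_c>0$ such that $\mathcal Q$ takes negative values exactly when $0\le T<T_c$. The modes of opposite helicity, $V_\pm\propto dx\mp i\,dy$, have $\zeta\to-\zeta$ in (3.10), so they do not become unstable earlier.

Below $T_c$ the RN brane is not a minimizer. Together with Section 3.1, this proves the following.

**Result 1.** *For every $0<T<T_c$ there is a smooth, source-free, fully backreacted black brane with*

$$
B=\tfrac12u^2(dx^2-dy^2),\qquad B_{\rho\rho}\equiv B_{ij}\hat k^i\hat k^j=\tfrac12u^2\cos2\theta, \tag{3.12}
$$

*where $\hat k=(\cos\theta,\sin\theta)$ and $u>0$ outside the horizon. It minimizes the grand potential among all regular solutions of the form (3.1) at the same $T$ and $\mu$. The RN brane and every solution with $|v_+|\not\equiv|v_-|$, including $d\pm id$, have strictly larger grand potential.*

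At large $r$ we have $\sigma=1+O(r^{-3})$, $f=r^2+O(r^{-1})$ and $A_t'=O(r^{-2})$. Equation (3.5) and $u\in L^2$ then give $u=u_cr^{1-\Delta}(1+o(1))$ with $u_c>0$. The boundary condensate is proportional to $u_c^2\cos2\theta$.

No $s$-wave or $p$-wave order accompanies it. A rotation by $\pi/2$ sends $V_\pm\to\pm iV_\pm$, and this is undone by the gauge phase $i$ together with an element of $G$. The expectation value of every $G$-invariant operator of charge $2q$ therefore changes sign under the rotation.

## 4. Fermion with tensor condensation

### 4.1 Fermionic set up

We probe the background with a massless Dirac field $\psi$ of charge $q$, invariant under $G$. We add two neutral massless Majorana fields $\lambda_s$, which transform under $G$ like $V_s$. With real gamma matrices and $\psi^c=\psi^*$, the equations are

$$
\Gamma^\mu D_\mu\psi=\sum_sg_s\Gamma^\mu V_{s\mu}\lambda_s,\qquad
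\Gamma^\mu\nabla_\mu\lambda_s=-\Gamma^\mu\left(\bar g_s\bar V_{s\mu}\psi+g_sV_{s\mu}\psi^c\right). \tag{4.1}
$$

Here $g_s=ge^{-is\pi/4}$ with $g>0$. The phases could be absorbed in $V_s$. They only fix the orientation of the axes of $B$ relative to those of the gap.

Equation (4.1) describes four Majorana fields minimally coupled to an $so(4)$-valued one-form. The coupling has no derivatives, so the fermions also propagate on the light cone. Exchange of $\lambda_s$ couples $\psi$ to $\psi^c$ through the bilinear $V_sV_s$.

On the background (3.12), write

$$
\psi=\frac{\chi_1+i\chi_2}{\sqrt2},\qquad \lambda_{1,2}=\frac{\lambda_+\pm\lambda_-}{\sqrt2},\qquad e_1=\frac{(1,1)}{\sqrt2},\qquad e_2=\frac{(-1,1)}{\sqrt2}.
$$

Multiplying the spinors by $(r^2\sigma\sqrt f)^{1/2}$ removes the spin connection. Define

$$
\xi=\int_r^\infty\frac{dr}{\sigma f},\qquad N=\frac{\sigma\sqrt f}{r},\qquad \alpha^a=-\Gamma^{\underline t}\Gamma^{\underline a}\quad(a=\xi,x,y).
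$$

The $\alpha^a$ are Hermitian, anticommute, and square to one. With $\hat n=(-\sin\theta,\cos\theta)$, put

$$
\alpha_\parallel=\vec\alpha\cdot\hat k,\qquad \alpha_\perp=\vec\alpha\cdot\hat n,\qquad \alpha_{1,2}=\vec\alpha\cdot e_{1,2}.
$$

For modes $e^{-i\omega t+i\vec k\cdot\vec x}$ with $\vec k=k\hat k$, the vector $\Theta=(\chi_1,\chi_2,\lambda_1,\lambda_2)$ obeys $H\Theta=\omega\Theta$, where

$$
H=-i\alpha^\xi\partial_\xi+\mathbb M,\qquad
\mathbb M=kN\alpha_\parallel+\begin{pmatrix}0&-iqA_t&iguN\alpha_1&0\\ iqA_t&0&0&iguN\alpha_2\\ -iguN\alpha_1&0&0&0\\0&-iguN\alpha_2&0&0\end{pmatrix}. \tag{4.2}
$$

### 4.2 Green function from the radial equation

The Hermitian matrix $\mathbb M$ decays exponentially at the horizon $\xi\to\infty$. For $\mathrm{Im}\,\omega\ge0$, the infalling solutions behave as $e^{i\omega\xi}\Theta_\infty$ with $\alpha^\xi\Theta_\infty=\Theta_\infty$. They form an eight-dimensional space.

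The matrix $\Gamma^{\underline\xi}$ anticommutes with $\alpha^\xi$ and commutes with $\alpha^x,\alpha^y$. We can therefore split the boundary value into response and source, as in standard quantization [17]:

$$
\Theta(0)=\mathcal O+i\alpha^\xi j,\qquad \Gamma^{\underline\xi}\mathcal O=\mathcal O,\quad \Gamma^{\underline\xi}j=j,\qquad \mathcal O=\mathbb G(\omega,k,\theta)\,j. \tag{4.3}
$$

The radial equation gives $(\Theta^\dagger\alpha^\xi\Theta)'=-2\,\mathrm{Im}\,\omega\,|\Theta|^2$. Integrating,

$$
2\,\mathrm{Im}(j^\dagger\mathcal O)=2\,\mathrm{Im}\,\omega\int_0^\infty|\Theta|^2d\xi+\lim_{\xi\to\infty}|\Theta|^2 .
$$

Thus $j=0$ implies $\Theta=0$, and the retarded function $\mathbb G$ is well defined. It is analytic in the upper half plane, continuous up to the real axis, and satisfies $\mathrm{Im}\,\mathbb G\ge0$.

Let $w_\eta$ be the unit boundary spinor with $\alpha_\parallel w_\eta=\eta w_\eta$, $\eta=\pm1$. In the Nambu basis $(\psi,\psi^c)$, the spectral function and the pair amplitude are

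$$
\mathcal A=\mathrm{Tr}\,\mathrm{Im}\,\mathbb G_{\psi\psi},\qquad \Phi_\eta=-w_\eta^\dagger\,\mathbb G_{\psi\psi^c}\,\alpha_\perp w_\eta. \tag{4.4}
$$

The spinor $\alpha_\perp w_\eta$ labels the hole partner of the particle $w_\eta$. Both rotate with $\hat k$, so $\Phi_\eta$ would be independent of $\theta$ in an $s$-wave state.

## 5. Fermionic gap in the presence of the composite condensate

### 5.1 Exact angular dependence

Consider the Hermitian unitary matrix

$$
C=\mathrm{diag}\left(\alpha_\perp,\,-\alpha_\perp,\,-\alpha_1\alpha_\perp\alpha_1,\ \alpha_2\alpha_\perp\alpha_2\right). \tag{5.1}
$$

It anticommutes with $\alpha^\xi$ and commutes with $\Gamma^{\underline\xi}$. Since $\alpha_a^2=1$, it anticommutes with the whole off-diagonal part of (4.2). Its first two blocks also anticommute with $\alpha_\parallel$. For the last two blocks we use

$$
\{\alpha_a\alpha_\perp\alpha_a,\alpha_\parallel\}=4(e_a\cdot\hat n)(e_a\cdot\hat k),
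$$

which equals $2\cos2\theta$ for $a=1$ and $-2\cos2\theta$ for $a=2$. Therefore

$$
\{C,\mathbb M\}=-2kN\cos2\theta\ \mathrm{diag}(0,0,1,1). \tag{5.2}
$$

Take $\omega=i\nu$ with $\nu\ge0$, and write $|\lambda|^2=|\lambda_1|^2+|\lambda_2|^2$. The radial equation gives

$$
\left(\Theta^\dagger iC\alpha^\xi\Theta\right)'=\Theta^\dagger\{C,\mathbb M\}\Theta=-2kN\cos2\theta\,|\lambda|^2.
$$

The bilinear on the left vanishes at the horizon, because $C$ exchanges the eigenspaces of $\alpha^\xi$. By (4.3), its boundary value is $-2\,\mathrm{Re}(j^\dagger C\mathcal O)$. Hence

$$
\mathrm{Re}\left(j^\dagger C\,\mathbb G(i\nu)\,j\right)=-k\cos2\theta\int_0^\infty N|\lambda|^2d\xi. \tag{5.3}
$$

The integral is strictly positive for $j\neq0$. Indeed, suppose $\lambda$ vanishes on an interval where $u>0$. The last two rows of (4.2) then force $\chi_1=\chi_2=0$ there, and so $\Theta\equiv0$.

In the Nambu basis, $C$ exchanges $\psi$ and $\psi^c$ and multiplies by $\alpha_\perp$. Choose $j$ to have only a $\psi^c$ component, equal to $\alpha_\perp w_\eta$. The left side of (5.3) is then $-\mathrm{Re}\,\Phi_\eta$.

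On the diagonals there is an additional symmetry. The matrix $\Pi=\Gamma^{\underline\xi}\alpha_\parallel$ commutes with $\alpha^\xi$, $\alpha_\parallel$ and $\Gamma^{\underline\xi}$, and anticommutes with $\alpha_\perp$. For $\hat k=\pm e_1$, the matrix $\mathrm{diag}(\Pi,\Pi,\Pi,-\Pi)$ commutes with $H$. For $\hat k=\pm e_2$, so does $\mathrm{diag}(\Pi,\Pi,-\Pi,\Pi)$. The spinors $w_\eta$ and $\alpha_\perp w_\eta$ have opposite eigenvalues of $\Pi$, so they cannot mix. We have proved the following.

**Result 2.** *For all $0<T<T_c$, $g>0$, $k>0$ and $\nu\ge0$,*

$$
\mathrm{Re}\,\Phi_\eta(i\nu,k,\theta)=k\cos2\theta\int_0^\infty N|\lambda|^2d\xi, \tag{5.4}
$$

*and the integral is strictly positive. On the four diagonals, $\Phi_\eta$ vanishes at every frequency.*

The pair amplitude thus follows the sign of $B_{\rho\rho}$, and on the imaginary axis it has no zeros off the diagonals. No expansion in the coupling or in the condensate has been used.

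### 5.2 Spectral function and Fermi arcs

Fix $\mu$ and $g$, a temperature $T_1<T_c$, and bounds $k_0,\nu_0$. We claim that there is a constant $c>0$ such that every solution of $H\Theta=i\nu\Theta$ satisfies

$$
\int_0^\infty N|\lambda|^2d\xi\ge c\,|\Theta(0)|^2 \tag{5.5}
$$

for all $0<T\le T_1$, $k\le k_0$, $0\le\nu\le\nu_0$ and all $\theta$.

Suppose not, and take a violating sequence with $|\Theta(0)|=1$. By Appendix B, a subsequence of the backgrounds converges on a fixed region $r\ge R$ to a solution with $u\not\equiv0$. Written in the coordinate $r$, the coefficients of the Dirac equation are uniformly $O(r^{-2})$ there. A further subsequence of the spinors therefore converges to a solution with $|\Theta(0)|=1$ and $\lambda\equiv0$ on $r\ge R$. This contradicts the argument after (5.3), and (5.5) follows.

Now combine (5.3) and (5.5), using $|\Theta(0)|\ge|\mathbb Gj|$:

$$
ck|\cos2\theta|\,|\mathbb Gj|^2\le|j|\,|\mathbb Gj|,\qquad\text{so}\qquad \|\mathbb G(i\nu)\|\le\frac1{ck|\cos2\theta|}. \tag{5.6}
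$$

The function $\mathrm{Tr}\,\mathrm{Im}\,\mathbb G_{\psi\psi}$ is nonnegative and harmonic in the upper half plane. Its Poisson representation gives

$$
\mathrm{Tr}\,\mathrm{Im}\,\mathbb G_{\psi\psi}(i\nu)\ge\frac1\pi\int\frac{\nu\,\mathcal A(\omega)}{\omega^2+\nu^2}\,d\omega\ge\frac1{2\pi\nu}\int_{-\nu}^{\nu}\mathcal A\,d\omega .
$$

The trace runs over two spin components, so (5.6) yields our last result.

**Result 3.** *For $0<k\le k_0$ and $0<\nu\le\nu_0$,*

$$
\mathcal A(0,k,\theta)\le\frac2{ck|\cos2\theta|},\qquad \int_{-\nu}^{\nu}\mathcal A(\omega,k,\theta)\,d\omega\le\frac{4\pi\nu}{ck|\cos2\theta|}, \tag{5.7}
$$

*with $c>0$ independent of the temperature in $0<T\le T_1$.*

A quasiparticle peak of weight $\pi Z$ can therefore lie inside $|\omega|\le\nu\le\nu_0$ only if $\nu\ge\frac14Zck|\cos2\theta|$. The Fermi arcs, defined as the set where $\mathcal A(0,k,\theta)$ exceeds a level $a$, lie within $|\cos2\theta|\le2/(cka)$. At $k>0$, the zero-frequency weight can diverge as $T\to0$ only on the diagonals.

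The method also applies to the derivative coupling of [6,7]. For a massless fermion, that coupling takes the Nambu form

$$
\mathbb M=kN\alpha_\parallel-qA_t\tau_3+b(\xi)\,\tau_1\hat B_{ij}k^i\alpha^j,
$$

with $b$ proportional to the condensate and $\hat B$ constant, real and traceless. Then $\{\tau_1\alpha_\perp,\mathbb M\}=2bk\,\hat B_{ij}\hat k^i\hat n^j$, which is again a pure second harmonic in $\theta$. Whenever $b$ has one sign, the analogue of (5.4) holds. This accounts, at all couplings, for the fourfold pattern seen numerically in [7,10], up to the convention that fixes its orientation.

## 6. Discussion

We have obtained a $d$-wave holographic superconductor with full backreaction from a causal, ghost-free action. The $\zeta$ term selects one helicity for each vector. The $\gamma$ term costs energy unless the two amplitudes are equal, which removes the degeneracy between $d$ and $d+id$ order in favour of the nodal state. For fermions, the single anticommutator (5.2) fixes the sign of the pair amplitude and controls the spectral weight down to zero temperature.

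The results have the following limits.

- The spin two operator is composite. We do not construct a theory of an elementary charged spin two field.
- The thermodynamic comparison is within the ansatz (3.1), whose metric is homogeneous and isotropic as in [10]. Anisotropic states, which backreaction can favour in vector models [18], and modulated states are not compared.
- The temperature $T_c$ is the onset of linear instability. A first order transition at a higher temperature is not excluded.
- Result 3 excludes singular low-energy weight away from the diagonals. Whether a sharp Fermi point lies on a diagonal depends on the parameters, and we have not determined it.

A natural next step is to find the zero temperature geometry and the nodal velocities.

## A. Existence and regularity of the minimizer

**Moving the horizon.** Restricting a configuration to $r\ge r_1$ gives a new configuration with horizon $r_1$ and the same $\sigma$ and $Q$. By (3.7), the change in $\Omega$ is

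$$
2\sigma(r_1)r_1f(r_1)-4\pi T(r_1^2-r_h^2). \tag{A.1}
$$

This tends to $+\infty$ with $r_1$, so an optimal $r_1\ge r_h$ exists. After this restriction, which does not raise $\Omega$, we have

$$
\sigma rf\ge2\pi T(r^2-r_h^2)\qquad(r\ge r_h). \tag{A.2}
$$

In particular, every minimizer obeys (A.2).

Since $U\ge0$ and $\sigma$ increases, (3.7) gives $\sigma rf\le\sigma(r)(r^3-r_h^3)$. Comparing with (A.2) as $r\to r_h$, we find

$$
1\ge\sigma(r_h)\ge\frac{4\pi T}{3r_h}. \tag{A.3}
$$

**Bounds.** When $f\ge0$, the function $M$ increases and $r_h^3\le M\le E/2$. Put $R=E^{1/3}$. For $r\ge R$ we have $f\ge r^2/2$, and so

$$
\int_R^\infty\left(\tfrac12r^2K+U\right)dr\le E.
$$

The Cauchy–Schwarz inequality then gives, for $r\ge R$,

$$
|v|^2\le\frac{2E}r,\qquad |Q_\infty-Q|\le\frac{2\sqrt2\,qE}{mr}. \tag{A.4}
$$

At some point of $[R,2R]$ we also have $(Q-\zeta|v|^2)^2\le4RE$. Hence $|Q_\infty|\le C_1E^{2/3}$ and

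$$
\Omega\ge E-C_2(T+\mu)E^{2/3}, \tag{A.5}
$$

with constants depending only on $q,m,\zeta$.

Take a minimizing sequence obeying (A.2). By (A.5), $E$, $Q_\infty$ and $r_h$ are bounded. By (A.3), $r_h$ and $\sigma$ are bounded away from zero. The first identity in (3.7) then bounds $\int_{r_h}^\infty(r^2K+U)\,dr$.

**The limit.** Pass to a subsequence along which $r_h$ converges. The scaling

$$
(r,v,p,Q,M)\to(\ell r,\ell v,p,\ell^2Q,\ell^3M),\qquad \ell\to1,
$$

lets us keep $r_h$ fixed, at a cost $o(1)$ in $\Omega$. Along a further subsequence:

- $rv_n'$ and $rp_n$ converge weakly in $L^2$;
- $v_n$ converges locally uniformly;
- $Q_{\infty,n}$ converges, and $Q_n$ converges pointwise, using (A.4) for the tail;
- the bounded monotone functions $M_n$ converge pointwise, by Helly's theorem.

Let $(v,p)$ denote the limiting configuration. Convexity of $K$ and (3.8) give

$$
E_n-E\ge\int\sigma\Big[2f_n\big(v'\cdot(v_n'-v')+p\cdot(p_n-p)\big)+U_n-U\Big]dr .
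$$

The functions $f_n/r^2$ lie in $[0,1]$ and converge pointwise. The first term therefore pairs a strongly convergent sequence in $L^2$ with a weakly null one, and it tends to zero. Fatou's lemma applies to $U_n$. Thus $E\le\liminf E_n$, and the limit is a minimizer.

**Field equations.** By (3.8), the first variation at fixed $r_h$ is $\delta E=\int\sigma(f\,\delta K+\delta U)\,dr$. Define

$$
A_t(r)=\int_{r_h}^r\frac{\sigma(Q-\zeta|v|^2)}{r^2}\,dr.
$$

The part of $\delta E$ containing $\delta Q$ is

$$
\int A_t'\,\delta Q\,dr=A_t(\infty)\,\delta Q_\infty-2q\int A_t\,(v\cdot\delta p+p\cdot\delta v)\,dr .
$$

Varying $Q_\infty$ gives $A_t(\infty)=\mu$. Varying $p$ gives $\sigma fp=qA_tv$. Varying $v$ gives (3.5), with $\sigma fv'\to0$ at $r_h$.

**Smoothness.** Each of $\sigma rf$, $A_t$ and $\sigma fv'$ is an integral starting from $r_h$. Dividing by $r-r_h$ gives an average, which is as differentiable as the integrand. By (A.2), the first of these averages is bounded away from zero near $r_h$.

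Hence, if $\sigma,Q,v$ are $C^n$ up to the horizon, so is $p$, and then so is $v'$. By (3.4), $\sigma,Q,v$ are then $C^{n+1}$. They are continuous to begin with, so they are smooth.

Finally, extend $v$ and $p$ smoothly to slightly smaller $r$. Formula (A.1) then holds on both sides of $r_1=r_h$, and its derivative there must vanish. This gives $\sigma f'(r_h)=4\pi T$, so the Hawking temperature is $T$.

## B. The condensate survives at low temperature

Take minimizers at temperatures $T_n\in(0,T_1]$ with $T_1<T_c$, and assume $T_n\to T_*\ge0$. Since $\Omega_n<0$, (A.5) bounds $E_n$ and $Q_{\infty,n}$ uniformly.

Choose $R$ with $R^3\ge\sup E_n$. On $r\ge R$ we have $f_n\ge r^2/2$ and $\sigma_n\ge e^{-1}$, and $u_n$, $Q_n$, $A_{t,n}$, $M_n$ are uniformly bounded. The bound on $\int_R^\infty r^2u_n'^2\,dr$, together with (3.5), bounds $u_n'$ locally. A subsequence therefore converges to a solution of the field equations on $r\ge R$, and $Q_{\infty,n}\to Q_*$.

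Suppose the limit has $u\equiv0$. By (A.4) it then has $Q\equiv Q_*$, and

$$
M_*=\frac{E_*}2-\frac{Q_*^2}{4r},\qquad E_*\le\liminf E_n .
$$

Let $r_0$ be the largest positive zero of $f_*=r^2-M_*/r$, with $r_0=0$ if there is none. The equations are regular where $f>0$, so continuous dependence on the data at $R$ extends the convergence to $r>r_0$. It follows that $\limsup r_{h,n}\le r_0$ and that $M_*\ge0$ for $r>r_0$.

If $r_0=0$, these conditions force $Q_*=E_*=0$, and so $\liminf\Omega_n\ge0$. If $r_0>0$, the limit is a configuration with horizon $r_0$ and $v=p=0$, and

$$
\liminf\Omega_n\ge E_*-4\pi T_*r_0^2-\mu Q_*.
$$

In both cases $\liminf\Omega_n\ge\Omega_{RN}(T_*)$.

On the other hand, Section 3.2 supplies a fixed configuration whose value of $\Omega$ at $T_*$ is strictly below $\Omega_{RN}(T_*)$, also when $T_*=0$. Using it as a trial configuration at $T_n$ gives $\limsup\Omega_n<\Omega_{RN}(T_*)$. This is a contradiction, so the limit has $u\not\equiv0$.
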